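\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\mcA}{{\mathcal A}}
\newcommand{\mcB}{{\mathcal B}}
\newcommand{\mcC}{{\mathcal C}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\title{Complete extensions and extendibility\\ of the universal covers of Lorentzian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the universal cover of any compact Lorentzian surface is an open subset of a simply connected, geodesically complete surface of class $C^{1,1}$, which is unique if it is required to be flat elsewhere. For each $k$ from $2$ to $\infty$, we determine when there is a proper extension of class $C^k$, and when there is a complete one. This removes the Killing field from the extension theorem of Bavard and Mounoud and answers a question of theirs. The universal cover of an analytic torus is smoothly extendible if and only if the torus is incomplete and has a Killing field. We also show that a null complete Lorentzian surface of bounded curvature is complete.
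\end{abstract}

\selectlanguage{french}
\begin{abstract}
Le revêtement universel de toute surface lorentzienne compacte est un ouvert d'une surface simplement connexe et complète de classe $C^{1,1}$, unique si on la demande plate ailleurs. Pour tout $k$ entre $2$ et $\infty$, nous déterminons quand il existe une extension propre, ou complète, de classe $C^k$. Le revêtement universel d'un tore analytique admet une extension lisse propre si et seulement si le tore est incomplet et porte un champ de Killing. En courbure bornée, la complétude des géodésiques de lumière entraîne celle de toutes les géodésiques.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

A compact Lorentzian manifold may be geodesically incomplete. One would then like to know whether its incomplete geodesics run into a singularity, or merely leave a space which is part of a larger one. Since a compact manifold has no proper extension, this is a question about the universal cover. We answer it here in dimension~2. Throughout, $T$ is a compact surface with a smooth Lorentzian metric (a torus or a Klein bottle), $M$ is its universal cover and $\kappa$ is the curvature. An \emph{extension of class $C^k$} of $M$ is a connected surface with a Lorentzian metric of class $C^k$ in which $M$ is smoothly and isometrically embedded as an open set. It is \emph{proper} if it is larger than $M$, and \emph{L-complete} if its null geodesics are complete.

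Much is known when there is a Killing field. The metric then has the local form $2dxdy+f(x)dy^2$, and Bavard and Mounoud \cite{BM} attach to $f$ a simply connected model surface $E^u_f$. They deduce \cite[Théorème~1.5]{BM} that the universal cover of a torus with a Killing field has a smooth, simply connected, L-complete extension. It is unique under a symmetry condition, reflexivity, which is automatic in the analytic case. Mehidi proved that these extensions are geodesically complete \cite{Me1}, and then classified the maximal simply connected surfaces with a complete Killing field \cite{Me2}. In all this work the extension is produced by local reflections which come from the field. After stating their theorem, Bavard and Mounoud ask for a characterisation of the tori whose universal cover is extendible.

We replace the reflections by two observations of a dynamical nature. An incomplete null geodesic of $T$ is closed or spirals onto a closed one; this link between completeness and circle dynamics goes back to Carrière and Rozoy \cite{CR}. The first observation is that, by bounded distortion, the missing endpoints of these geodesics line up along complete null lines. Near such a line $\{s=0\}$ the metric reads
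\begin{equation}\label{eq:form}
2\,ds\,dt+G(s,t)\,dt^2,\qquad G=O(s^2),\qquad s<0 .
\end{equation}
The familiar example is the second extension of Misner space \cite[\S5.8]{HE}. This gives an existence and uniqueness theorem with no hypothesis on $T$.

\begin{theo}[complete extension; Propositions~\ref{prop:flat} and~\ref{prop:unique}]\label{th:A}
The universal cover $M$ of any compact Lorentzian surface has a simply connected, geodesically complete extension $E^0$ of class $C^{1,1}$ which is flat outside $M$. Every isometry of $M$ extends to $E^0$. Up to isometry, $E^0$ is the only simply connected L-complete extension of class $C^{1,1}$ which is flat outside $M$.
\end{theo}

The class $C^{1,1}$ cannot be replaced by $C^2$ (Example~\ref{ex:sharp}). To describe the obstruction, call \emph{ray} an affinely parametrised null geodesic $\ell:[0,1)\to T$ which does not extend to $1$. For $2\le k\le\infty$, say that $\ell$ is \emph{$k$-regular} if $\kappa\circ\ell$ extends to a function of class $C^{k-2}$ on $[0,1]$. This is clearly necessary for $\ell$ to be prolonged in an extension of class $C^k$. General extension theorems, such as that of Rácz \cite{Racz}, need bounds on derivatives of the curvature in all directions along a whole family of geodesics. Our second observation is that one spiralling geodesic is enough, because it controls its neighbours by polynomial interpolation.

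\begin{theo}[extendibility; see \S\ref{ss:proofB}]\label{th:B}
Let $T$ be a compact Lorentzian surface and let $2\le k\le\infty$.
\begin{enumerate}
\item $M$ has a proper extension of class $C^k$ if and only if some non-closed ray of $T$ is $k$-regular.
\item $M$ has an L-complete extension of class $C^k$ if and only if every non-closed ray of $T$ is $k$-regular. One can then choose the extension simply connected, geodesically complete, of bounded curvature, and such that the action of $\pi_1(T)$ extends to it isometrically.
\end{enumerate}
\end{theo}

With $k=\infty$, assertion (1) answers the question of \cite{BM}. Assertion (2) gives the exact hypothesis under which a smooth L-complete extension exists. Tori with a Killing field satisfy it, since along a non-closed ray their curvature is $f''(x)/2$, with $f$ smooth on $\R$ and $x$ an affine parameter. So do many tori with no Killing field (Example~\ref{ex:noK}). When they are proper, the extensions in (2) are not unique, as they can be perturbed away from $M$.

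The criterion can be made explicit. To a closed null geodesic we attach two numbers: the order $r$ of contact of its return map with the identity, and the order $n$ at which the metric ceases to be formally invariant by a flow along it. Unless both are infinite, the rays which spiral onto it are $k$-regular exactly when
$$n>r(k-2)+2$$
(Theorem~\ref{th:taylor}). For analytic metrics this yields a converse to the theorem of Bavard and Mounoud.

\begin{theo}[analytic tori; see \S\ref{ss:analytic}]\label{th:C}
The universal cover of an analytic Lorentzian torus has a proper smooth extension if and only if the torus is incomplete and has a nontrivial Killing field.
\end{theo}

Hence the analytic surfaces $E^u_f$ of \cite{BM} are the only simply connected L-complete analytic surfaces which properly contain the universal cover of an analytic torus.

The completeness assertions above rest on a statement of independent interest. Romero and Sánchez \cite{RS} conjectured that a null complete compact Lorentzian manifold is complete. Carrière and Rozoy \cite{CR} obtained a generic result for tori. Mehidi \cite{Me2}, who discusses this problem, proved the implication for surfaces of bounded curvature having a complete Killing field. The field turns out to be unnecessary.

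\begin{theo}[completeness; Proposition~\ref{prop:complete} and Corollary~\ref{cor:equiv}]\label{th:D}
An L-complete Lorentzian surface of bounded curvature is geodesically complete. For a compact Lorentzian surface, timelike, spacelike and null completeness are equivalent.
\end{theo}

This settles the conjecture in dimension 2. Our arguments say nothing about higher dimensions.

\tableofcontents

\section{Geometry associated with the null foliations}

\subsection{Null charts. Completeness under bounded curvature}

Surfaces are connected, Hausdorff, smooth and without boundary. Metrics are smooth unless a class is specified. A metric is of class $C^{1,1}$ if its first derivatives are locally Lipschitz. Its geodesics and its parallel transport then depend continuously on the initial data, and its curvature is defined almost everywhere. We call it \emph{flat} on a set if the curvature vanishes almost everywhere there.

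Two standard facts will be used freely. Any two points of a Lorentzian surface are joined by a broken null geodesic. A simply connected Lorentzian surface is a plane with two null foliations; each leaf is a properly embedded line which bounds two half-planes and meets each leaf of the other foliation at most once \cite{HR}.

For a metric $2\,ds\,dt+G\,dt^2$, the fields $L=\partial_s$ and $N=\partial_t-\frac12G\,\partial_s$ are null, $\langle L,N\rangle=1$, and
\begin{equation}\label{eq:conn}
\nabla_sL=\nabla_sN=0,\qquad \nabla_tL=\tfrac12G_sL,\qquad \nabla_tN=-\tfrac12G_sN,\qquad G_{ss}=2\kappa .
\end{equation}

\begin{lemm}[null charts]\label{lem:chart}
Let $c$ be a regular null curve with $\nabla_{\dot c}\dot c=\mu\dot c$, and let $Z$ be the null field along $c$ with $\langle Z,\dot c\rangle=1$. Wherever it is defined, the map $\Phi(s,t)=\exp_{c(t)}(sZ(t))$ is a local diffeomorphism. It pulls the metric back to $2\,ds\,dt+G\,dt^2$, with $G(0,t)=0$ and $G_s(0,t)=-2\mu$.
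\end{lemm}

\begin{proof}
We have $\langle\Phi_s,\Phi_s\rangle=0$ and $\partial_s\langle\Phi_s,\Phi_t\rangle=\frac12\partial_t\langle\Phi_s,\Phi_s\rangle=0$, so $\langle\Phi_s,\Phi_t\rangle=1$. The pulled-back form is therefore nondegenerate. Finally $G_s(0,t)=2\langle\nabla_tZ,\dot c\rangle=-2\mu$.
\end{proof}

\begin{prop}[bounded curvature]\label{prop:complete}
An L-complete Lorentzian surface of class $C^{1,1}$ with bounded curvature is geodesically complete.
\end{prop}

\begin{proof}
Fix $\Lambda>\|\kappa\|_\infty$ and put $\tau_0=1/(2+2\Lambda)$. It suffices to show that every geodesic whose initial vector has square norm $\varepsilon=\pm1$ is defined on $[0,\tau_0]$. Such a vector can be written $N_0+\frac\varepsilon2L_0$, with $L_0,N_0$ null and $\langle L_0,N_0\rangle=1$. Let $c$ be the geodesic with $\dot c(0)=N_0$. By L-completeness, the map $\Phi$ of Lemma~\ref{lem:chart} is defined on $\R^2$.

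Suppose first that the metric is smooth. Since $G=G_s=0$ for $s=0$ and $G_{ss}=2\kappa$, we have $|G_s|\le2\Lambda$ and $|G|\le\Lambda$ on the square $Q=[-1,1]^2$. Our geodesic is the image of the geodesic of the chart which starts at the origin with $(\dot s,\dot t)=(\varepsilon/2,1)$. The latter satisfies $\ddot t=\frac12G_s\dot t^2$ and $2\dot s\dot t+G\dot t^2=\varepsilon$. With $u=1/\dot t$, this reads
$$\dot u=-\tfrac12G_s,\qquad \dot s=\tfrac12(\varepsilon u-G/u),\qquad \dot t=1/u .$$
As long as $(s,t)\in Q$ and $\frac12\le u\le2$, we get $|\dot u|\le\Lambda$, $|\dot s|\le1+\Lambda$ and $|\dot t|\le2$. These conditions therefore persist up to time $\tau_0$. So the geodesic exists on $[0,\tau_0]$, stays in $Q$, and has velocity $u^{-1}N+\frac12\varepsilon uL$ with $\frac12\le u\le2$. We have only used $\Phi$ on $Q$.

In class $C^{1,1}$, pass to the universal cover, identified with $\R^2$, and let $g_\nu=g*\varrho_\nu$ be mollifications of the metric. They converge to $g$ in $C^1_{\rm loc}$. The curvature is affine in the second derivatives of the metric, which are locally bounded, with coefficients continuous in $(g,\partial g)$. Hence $\kappa_\nu-\kappa*\varrho_\nu\to0$ locally uniformly. On any given compact set, $g_\nu$ is thus Lorentzian with $|\kappa_\nu|\le\Lambda$ for large $\nu$.

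Choose normalised $g_\nu$-null frames tending to $(L_0,N_0)$. By continuous dependence for differential equations, the corresponding maps $\Phi_\nu$ are defined on $Q$ for large $\nu$, and they converge uniformly on $Q$, together with their frames $(L,N)$. The smooth case gives $g_\nu$-geodesics defined on $[0,\tau_0]$ whose velocities stay in a fixed compact subset of the tangent bundle. A subsequence converges to the required geodesic of $g$.
\end{proof}

\subsection{Collars. Distortion}\label{ss:collars}

Let $\Gamma=\pi_1(T)$, and let $\Gamma_0$ be the normal subgroup of finite index which preserves each of the four fields of null half-lines of $M$. Then $T_0=M/\Gamma_0$ is a torus. Let $D$ be a nowhere zero null vector field on $T_0$. Up to a positive factor there are four such fields, and what follows applies to each of them.

Let $c$ be a closed orbit of $D$. A turn around $c$ changes its affine parameter by a translation or a homothety. Hence $c$ has a positive parametrisation by $y\in\R/\Z$, unique up to translation, for which $\nabla_{\dot c}\dot c=\mu\dot c$ with $\mu$ constant. Lemma~\ref{lem:chart} provides a \emph{collar} of $c$, with coordinates $(x,y)\in[-\epsilon,\epsilon]\times\R/\Z$ in which
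\begin{equation}\label{eq:collar}
g=2\,dx\,dy-2V(x,y)\,dy^2,\qquad V(0,y)=0,\qquad V_x(0,y)=\mu .
\end{equation}
We normalise $D=\partial_y+V\partial_x$ in the collar. The other null foliation is given by $y=\text{const}$, and $\kappa=-V_{xx}$.

Let $X(y,a)$ be the solution of $\partial_yX=V(X,y)$ with $X(0,a)=a$. The return map is $h=X(1,\cdot)$, and we put $\lambda=h'(0)=e^\mu$. In the coordinates $(y,a)$ the metric is $2X_a\,dy\,da$. Therefore $\int X_a\,dy$ is an affine parameter on the orbits of $D$.

\begin{defi}\label{def:attr}
An \emph{attracting interval} of $c$ is an interval $I$ of one of the following types:
\begin{enumerate}
\item \emph{hyperbolic}: $\lambda<1$, $I=(-\eta,\eta)$ and $\sup_Ih'<1$;
\item \emph{parabolic}: $\lambda=1$, $I=(0,\eta)$ or $(-\eta,0)$, and $|h(a)|<|a|$ on $I$.
\end{enumerate}
We always take $\eta$ so small that $|X(y,a)|\le\epsilon/2$ for $a\in I$ and $y\ge0$.
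\end{defi}

The next lemma is the classical distortion argument (see \cite{Schwartz}). The coordinate $t$ which it produces is that of Koenigs and Szekeres \cite{Szekeres}. Convergence in $C^\infty$ means uniform convergence of all derivatives on compact sets.

\begin{lemm}[distortion]\label{lem:dist}
Let $I$ be an attracting interval. There is an increasing smooth coordinate $t$ on $I$ in which $h$ is $t\mapsto\lambda t$ in the hyperbolic case and $t\mapsto t\pm1$ in the parabolic case, with the following property. Write $X=X(y,t)$ and $J=X_t$, fix any $t_0\in t(I)$ and put $\delta(y)=J(y,t_0)$. Then $\delta$ is integrable on $[0,\infty)$, and as $y\to\infty$
$$\delta(y)\to0,\qquad J(y,\cdot)/\delta(y)\to1\ \text{ in }C^\infty .$$
\end{lemm}

\begin{proof}
Let $C\subset I$ be a compact interval containing a given point $a_0$ in its interior. The sum of the lengths $|h^j(C)|$ is finite. This is clear in the hyperbolic case. In the parabolic case, $C$ is covered by finitely many iterates of an interval with endpoints $a$ and $h(a)$, and these iterates have disjoint interiors. Since $V_x$ is bounded, it follows that $\int_0^\infty|X(y,C)|\,dy<\infty$.

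Put $\phi=\log X_a=\int_0^yV_x(X,y')\,dy'$. The oscillation of $\phi(y,\cdot)$ on $C$ is at most $\sup|V_{xx}|\int_0^\infty|X(y',C)|\,dy'$. So, uniformly on $C$, the quantities $X_a(y,a)$, $|X(y,C)|$ and $\delta_0(y)=X_a(y,a_0)$ are comparable. Thus $\delta_0$ is integrable, and it tends to $0$ because $\log\delta_0$ is Lipschitz. Next,
$$\phi_a=\int_0^yV_{xx}(X,y')\,X_a\,dy' .$$
Suppose that $\partial_a^i\phi$ is bounded on $[0,\infty)\times C$ for $1\le i\le j$, where $j\ge0$. Then $\partial_a^iX=O(\delta_0)$ for $1\le i\le j+1$, so $\partial_a^j(V_{xx}X_a)=O(\delta_0)$. Hence $\partial_a^{j+1}\phi$ is bounded and converges uniformly as $y\to\infty$.

By induction, $(X(y,\cdot)-X(y,a_0))/\delta_0(y)$ converges in $C^\infty$ to a function $\sigma$ with $\sigma'>0$. We have $X(y+1,a)=X(y,h(a))$ and $\delta_0(y+1)/\delta_0(y)\to\lambda$, so $\sigma\circ h=\lambda\sigma+\text{const}$. If $\lambda=1$ the constant is not zero, since $h$ has no fixed point in $I$. We take for $t$ a suitable increasing affine function of $\sigma$.
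\end{proof}

The following description of the rays is essentially that of \cite{CR}.

\begin{lemm}[rays]\label{lem:rays}
A forward orbit of $D$ has finite affine length if and only if it meets $I\times\{0\}$ for some attracting interval $I$ of some closed orbit.
\end{lemm}

\begin{proof}
The condition is sufficient because $\delta$ is integrable. For the converse, suppose first that $D$ has a closed orbit. Cutting along it and applying the Poincaré--Bendixson theorem, we see that every forward orbit is closed or spirals onto a closed orbit from one side. In the second case this side carries an attracting interval. A closed orbit has affine parameter $\int e^{\mu y}dy$, so it has finite forward length only if $\lambda<1$.

If $D$ has no closed orbit, it has a global cross-section, whose return map $H$ is a smooth circle diffeomorphism with irrational rotation number \cite[\S14.2]{KH}. The gradient of a local first integral of $D$ is a null geodesic field. Hence the affine length of the orbit of $a$ is comparable to $\sum_j(H^j)'(a)$. By Denjoy's inequality \cite[Chapitre~VI]{Herman}, $(H^j)'\ge\exp(-{\rm Var}\log H')$ whenever $j$ is the denominator of a convergent of the rotation number. So the series diverges.
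\end{proof}

\subsection{Basins and their charts}\label{ss:basins}

Let $I$ be an attracting interval of $c$. Lift the collar to a strip $[-\epsilon,\epsilon]\times\R$, closed in $M$, around a lift $\tilde c$ of $c$. The stabiliser of $\tilde c$ in $\Gamma_0$ is generated by the element $\gamma$ which acts on the strip by $(x,y)\mapsto(x,y-1)$. Let $U_0$ be the union of the full orbits of $D$ in $M$ which meet $I\times\{0\}$. Since $\gamma$ maps the orbit of $(a,0)$ to that of $(h(a),0)$, we have $\gamma U_0\subset U_0$.

\begin{defi}
The open set $U=\bigcup_{j\ge0}\gamma^{-j}U_0$, with its foliation oriented by $D$, is called a \emph{basin}. It is \emph{hyperbolic} or \emph{parabolic} according to the type of $I$.
\end{defi}

Two basins of the same field $D$ are equal or disjoint, so there are countably many basins. By Lemma~\ref{lem:rays}, the basins of the four fields are the connected components of the set of null half-lines of $M$ which direct a ray. In particular the isometries of $M$ permute them.

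We regard $h$ as the affine map of $\R$ given by Lemma~\ref{lem:dist}. The coordinate $t$ extends to a first integral $t:U\to\R$ with $t\circ\gamma=h\circ t$. This is a surjective submersion whose fibres are the leaves. The null geodesic field $L=\nabla t$ is a positive multiple of $D$. Let $s<0$ be the function on $U$ which satisfies $Ls=1$ and tends to $0$ at the forward end of each leaf.

We shall compute in the region $\{y\ge0,\ t\in t(I)\}$, with coordinates $(y,t)$. There
\begin{equation}\label{eq:s}
g=2J\,dy\,dt,\qquad L=D/J,\qquad s=-\int_y^\infty J\,dy' .
\end{equation}
By Lemma~\ref{lem:dist}, every $t$-derivative of $J$ is $O(\delta)$, locally uniformly in $t$. So $s$ is smooth, and $(s,t)$ is a diffeomorphism from $U$ onto an open subset $\Omega$ of $\{s<0\}$. For $t_1\in t(I)$, convergence of $(s,t)$ to $(0,t_1)$ means $y\to\infty$ and $t\to t_1$. The metric takes the form \eqref{eq:form}, with
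\begin{equation}\label{eq:G}
G=2\int_y^\infty J_t\,dy',\qquad LG=-2J_t/J,\qquad L^2G=2\kappa ,
\end{equation}
and $N=\partial_t-\frac12GL$ is the derivative with respect to $t$ at fixed $y$.

Let $\mcA$ (resp.\ $\mcB$) be the algebra of smooth functions $u$ on this region such that $u(y,\cdot)$ converges (resp.\ stays bounded) in $C^\infty$ as $y\to\infty$. Both are stable under $N$. The elements of $\mcA$ extend continuously to $s=0$.

\begin{lemm}[mixed derivatives]\label{lem:mixed}
Let $\mcC$ be $\mcA$ or $\mcB$. If $L^iG\in\mcC$ for $0\le i\le k$, then all the partial derivatives of $G$ of order at most $k$ in the coordinates $(s,t)$ belong to $\mcC$.
\end{lemm}

\begin{proof}
Let $\mcC_j$ be the algebra of functions $u$ with $L^iu\in\mcC$ for $0\le i\le j$, so that $G\in\mcC_k$. From $LNu=NLu-\frac12(LG)(Lu)$ we get $N\mcC_j\subset\mcC_j$ for $j\le k$, by induction on $j$. Hence $\partial_s=L$ and $\partial_t=N+\frac12GL$ map $\mcC_j$ into $\mcC_{j-1}$ for $1\le j\le k$.
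\end{proof}

\begin{prop}[chart of a basin]\label{prop:basin}
The chart $(s,t):U\to\Omega$ has the following properties.
\begin{enumerate}
\item The set $\Omega\cup\{s\ge0\}$ is open. Each line $t=\text{const}$ meets $\Omega$ in an interval ending at $s=0$.
\item The function $G$ is of class $C^{1,1}$ up to the line $s=0$, on which $G$ and $dG$ vanish.
\item We have $\gamma(s,t)=(s/\lambda,\lambda t)$ if $U$ is hyperbolic, and $\gamma(s,t)=(s,t\pm1)$ if $U$ is parabolic.
\item An isometry of $M$ which maps $U$ to a basin $U'$ reads $(s,t)\mapsto(s/\alpha,\alpha t+\beta)$ in their charts, with $\alpha>0$.
\end{enumerate}
\end{prop}

\begin{proof}
An isometry from $U$ to $U'$ induces an increasing diffeomorphism $t'=\chi(t)$. The definition of $s$ then gives $s'=s/\chi'(t)$. This proves (3), and reduces (1) and (2) to the case $t\in t(I)$, where (1) is clear from \eqref{eq:s}.

By \eqref{eq:G} and Lemma~\ref{lem:dist}, $G$ and $LG$ tend to $0$ in $C^\infty$. Also $L^2G=-2V_{xx}(X,y)$ belongs to $\mcB$. Lemma~\ref{lem:mixed} with $k=2$ gives (2).

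Finally, comparing the two expressions of the metric gives $G=\chi'^2G'-2s\chi''/\chi'$, where $G'$ denotes the coefficient in the chart of $U'$. Since $G$ and $G'$ are $O(s^2)$, we get $\chi''=0$.
\end{proof}

The leaves of $U$ project to non-closed geodesics of $T$, with the exception of the leaf $t=0$ of a hyperbolic basin, which is $\tilde c$.

\subsection{Propagation of regularity}

The functions $\kappa_i=(\nabla^i\kappa)(D,\dots,D)$ are smooth on the whole compact collar. Since $L=D/J$ is geodesic, we have
\begin{equation}\label{eq:kappai}
L^i\kappa=\kappa_i/J^i .
\end{equation}

\begin{prop}[one ray suffices]\label{prop:interp}
Let $2\le k\le\infty$. Suppose that the basin $U$ contains a lift of a non-closed $k$-regular ray. Then $G$ is of class $C^k$ up to the line $s=0$, and there are real numbers $a_i$ such that, for all integers $0\le i\le k-2$,
$$\partial_s^{i+2}G(0,t)=\begin{cases}2a_it^i&\text{if $U$ is hyperbolic,}\\ 2a_i&\text{if $U$ is parabolic.}\end{cases}$$
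In particular, all the rays of $U$ are $k$-regular. We then say that $U$ is \emph{$k$-regular}.
\end{prop}

\begin{proof}
Let $t=t_0$ be the given leaf. Applying a power of $\gamma$, we may assume that $t_0\in t(I)$. Since the ray is not closed, the points $t_j=h^j(t_0)$, $j\ge0$, are distinct. Fix $i\le k-2$. By hypothesis $L^i\kappa$ has a limit at the end of the leaf $t_0$. As $\gamma$ is an isometry, it has a limit at the end of each leaf $t_j$.

With $\delta(y)=J(y,t_0)$, put
$$z_y(t)=\frac{X(y,t)-X(y,t_0)}{\delta(y)},\qquad Q_y(z)=\delta(y)^{-i}\,\kappa_i\big(X(y,t_0)+\delta(y)z,\,y\big).$$
The function $Q_y$ is defined for $|z|\le\epsilon/(2\delta(y))$. By \eqref{eq:kappai} and Lemma~\ref{lem:dist},
\begin{equation}\label{eq:Q}
L^i\kappa=(\delta/J)^i\,Q_y(z_y(t)),\qquad\text{where } \delta/J\to1\ \text{ and }\ z_y\to t-t_0\ \text{ in }C^\infty .
\end{equation}
For $m>i$, the $m$-th derivative of $Q_y$ is $O(\delta^{m-i})$, uniformly in $z$. So $Q_y$ differs from its Taylor polynomial of degree $i$ at $0$ by a function which tends to $0$ in $C^\infty$. By \eqref{eq:Q}, the values of this polynomial at the $i+1$ points $z_y(t_0),\dots,z_y(t_i)$ converge, and these points have distinct limits. By Lagrange's formula the polynomial converges. Hence $L^i\kappa$ belongs to $\mcA$, and its limit is a polynomial $p_i(t)$.

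Thus $L^iG\in\mcA$ for all $i\le k$. By Lemma~\ref{lem:mixed}, $G$ is of class $C^k$ up to $s=0$ for $t\in t(I)$, and then for all $t$ by the action of $\gamma$. The invariance of $\kappa$ under $\gamma$ gives $p_i(\lambda t)=\lambda^ip_i(t)$ in the hyperbolic case and $p_i(t\pm1)=p_i(t)$ in the parabolic case. So $p_i$ is $a_it^i$ or $a_i$ respectively.
\end{proof}

\section{Complete extensions}

\subsection{Model half-planes}

According to Proposition~\ref{prop:interp}, the jet of the metric at the end of a regular basin is invariant under the one-parameter group
$$\psi^\tau(s,t)=(e^{-\tau}s,e^\tau t)\quad\text{(hyperbolic case)},\qquad \psi^\tau(s,t)=(s,t+\tau)\quad\text{(parabolic case)}.$$
We may therefore continue it by a metric with a Killing field. Let $q$ be a smooth compactly supported function on $\R$ with $\int|q|\le\frac12$. Define $f$ by $f''=2q$ and $f(0)=f'(0)=0$. Let $R$ be the plane with the smooth metric $2\,ds\,dt+G_0\,dt^2$, where
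$$G_0=f(st)/t^2\quad\text{(hyperbolic case)},\qquad G_0=f(s)\quad\text{(parabolic case)}.$$
Its curvature is $q(st)$ or $q(s)$, it is invariant under $\psi^\tau$, and $B=\{s=0\}$ is a complete null geodesic.

\begin{lemm}[models]\label{lem:model}
The surface $R$ is an open subset of a smooth, simply connected, L-complete surface $Y$, whose curvature is bounded by $\sup|q|$ and to which the isometric flow $\psi^\tau$ extends. If $q=0$, we can take $Y=R$.
\end{lemm}

\begin{proof}
In the parabolic case we use \cite[Proposition~3.3]{BM}. For $f\in C^\infty(\R)$ it provides a simply connected L-complete surface $E^u_f$ which contains $R$ and carries a complete Killing field extending $\partial_t$. Apart from the isolated zeros of this field, $E^u_f$ is covered by isometric copies of $R$. We take $Y=E^u_f$, which is $R$ when $f=0$.

In the hyperbolic case we show that $R$ itself is L-complete. The geodesics $t=\text{const}$ and $B$ are complete. For $t\ne0$, put $w=st$ and $y=\log|t|$. The metric becomes $2\,dw\,dy+(f(w)-2w)\,dy^2$. The remaining null geodesics are the nonzero solutions of
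$$dw/dy=w-\tfrac12f(w),$$
and $w$ is an affine parameter on them, by Clairaut's first integral. Since $|f(w)|\le|w|$, these solutions exist for all $y$. Moreover $|w|\to\infty$ as $y\to+\infty$, and $w\to0$ exponentially as $y\to-\infty$. In the latter limit $\frac{d}{dy}\log|s|=-f(w)/(2w)=O(|w|)$ is integrable, so $s$ has a finite nonzero limit and the geodesic crosses the line $t=0$. Each of these geodesics is thus a graph over the whole $t$-axis, complete at both ends.
\end{proof}

We denote by $P$ the closed half-plane of $Y$ which is bounded by $B$ and contains $\{s>0\}$. It is invariant under $\psi^\tau$.

\subsection{Construction of complete surfaces}

For each basin $U$, choose a function $q_U$ as above, and let $P_U\subset Y_U$ be the model of the same type as $U$, with boundary $B_U$. Identify $U$ with $\Omega\subset\{s<0\}$ by its chart. By Proposition~\ref{prop:basin}, $W_U=\Omega\cup P_U$ is an open subset of $Y_U$. We give it the metric of $U$ on $\Omega$ and that of the model on $P_U$. This metric is of class $C^{1,1}$, because $G$ and $G_0$ both vanish to first order on $B_U$. By Proposition~\ref{prop:interp}, it is of class $C^k$ if $U$ is $k$-regular and
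\begin{equation}\label{eq:match}
q_U^{(i)}(0)=a_i\qquad(0\le i\le k-2).
\end{equation}
Let $E$ be the space obtained by gluing each $W_U$ to $M$ along $U$. As a set, $E$ is the disjoint union of $M$ and the $P_U$.

\begin{prop}[adjunction of half-planes]\label{prop:glue}
The space $E$ is a simply connected L-complete extension of $M$ of class $C^{1,1}$. If the $q_U$ are uniformly bounded, it has bounded curvature and is geodesically complete.
\end{prop}

\begin{proof}
We first check that $E$ is Hausdorff. Only the points of the lines $B_U$ can cause a problem. Let $(m_j)$ be a sequence in $U$ which converges to a point of $B_U$. Up to a fixed power of $\gamma$, it eventually lies in the strip around $\tilde c$, with coordinates $x_j\to0$ and $y_j\to+\infty$. In particular it has no limit in $M$.

Suppose that it also lies in a basin $U'$, attached to a lift $\tilde c'$ of a closed orbit $c'$, and converges to a point of $B_{U'}$. For a $\Gamma$-invariant Riemannian metric, the distances from $m_j$ to $\tilde c$ and to $\tilde c'$ both tend to $0$. If $\tilde c$ and $\tilde c'$ belong to different null foliations, then $\tilde c'$ contains segments $y=\text{const}$ of the strip with $y$ arbitrarily large. It therefore meets $\tilde c$ more than once, which is impossible. If they belong to the same foliation, then $c=c'$ as sets, and $\tilde c=\tilde c'$ because distinct lifts of $c$ are at a positive distance. The sequence tends to the forward end of this line for both basins, so they are basins of the same field $D$. As they intersect, $U=U'$.

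Thus $E$ is a surface. Each $W_U$ retracts by deformation onto $P_U$, so it is simply connected. It meets the union of $M$ and the other $W_{U'}$ in the connected set $U$. Adding the $W_U$ one at a time, we see by van Kampen's theorem that $E$ is simply connected.

Now follow a null geodesic of $E$ forwards. The lines $B_U$ are complete. A geodesic in the interior of $P_U$ is a geodesic of $Y_U$; either it stays there and is forward complete, or it crosses $B_U$ and enters $M$. A geodesic in $M$ is either forward complete in $M$, or is a leaf $t=\text{const}$ of some basin $U$. In the second case it crosses $B_U$ transversally and continues as a geodesic of $Y_U$. It cannot meet $B_U$ again, so it is forward complete. Hence $E$ is L-complete. The last assertion follows from Lemma~\ref{lem:model} and Proposition~\ref{prop:complete}.
\end{proof}

\begin{prop}[the flat completion]\label{prop:flat}
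The surface $E^0$ obtained by taking all the $q_U$ equal to $0$ is a simply connected, geodesically complete extension of class $C^{1,1}$, flat outside $M$. Every isometry of $M$ extends to it.
\end{prop}

\begin{proof}
Each $P_U$ is the half-plane $\{s\ge0\}$ with the metric $2\,ds\,dt$. This is invariant under the maps of Proposition~\ref{prop:basin}(4).
\end{proof}

\begin{coro}[the types of completeness]\label{cor:equiv}
For a compact Lorentzian surface $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is complete;
\item $T$ is timelike complete;
\item $T$ is spacelike complete;
\item $T$ is L-complete;
\item each null foliation of $T_0$ has either no closed leaf or only closed leaves;
\item $M$ has no proper extension of class $C^{1,1}$.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma~\ref{lem:rays} and its proof, (4) and (5) both mean that there is no basin. In that case (1), (2) and (3) hold by Proposition~\ref{prop:complete}, and (6) holds because no broken null geodesic can leave $M$. If there is a basin $U$, then $E^0$ is a proper extension. The timelike and spacelike geodesics through a point of $B_U$ cross this line transversally, so they give incomplete geodesics of $M$ of both types.
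\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Let $E'$ be a simply connected L-complete extension of $M$ of class $C^{1,1}$ which is flat outside $M$. Then the identity of $M$ extends to an isometric $C^1$ diffeomorphism $\iota:E^0\to E'$.
\end{prop}

\begin{proof}
Let $U$ be a basin. Define $\iota$ on $W_U=\Omega\cup\{s\ge0\}$ by prolonging in $E'$ the geodesics $s\mapsto(s,t)$. Let $(L',N')$ be the parallel transport of $(L,N)$ along them. The map $\iota$ and this frame are continuous on $W_U$. For $s<0$, \eqref{eq:conn} gives
$$\partial_t\iota=N'+\tfrac12GL',\qquad\nabla_tL'=\tfrac12G_sL',\qquad\nabla_tN'=-\tfrac12G_sN' .$$
Integrate these equations in a chart and let $s$ tend to $0$. We find that the curve $b_U(t)=\iota(0,t)$ has velocity $N'$, and that $(L',N')$ is parallel along it. So $b_U$ is a complete null geodesic, that is, an entire leaf of $E'$. It lies in $\overline M\smallsetminus M$. Hence $M$ lies on one side of $b_U$. Let $P'_U$ be the closed half-plane on the other side. It contains $\iota(P_U)$, and it meets $\overline M$ only along $b_U$.

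The half-plane $P'_U$ is flat. In a null frame, the connection form on it is locally Lipschitz and closed, hence exact. So the frame $(L',N')$ along $b_U$ extends to a parallel frame on $P'_U$. The dual coframe is closed, so it is the differential of a local isometry $\theta:P'_U\to(\R^2,2\,ds\,dt)$, normalised by $\theta(b_U(0))=0$. By construction $\theta\circ\iota$ is the identity of $P_U$. Therefore $\iota$ is injective and $C^1$ on $P_U$, with $\partial_s\iota=L'$ and $\partial_t\iota=N'$.

We have obtained a $C^1$ local isometry $\iota:E^0\to E'$ which maps null geodesics to null geodesics, preserving affine parameters. Since $E^0$ is L-complete, the image contains every null geodesic that it meets. So $\iota$ is onto.

For injectivity, it remains to see that $P'_U$ and $P'_{U'}$ are disjoint when $U\ne U'$. The leaves of $U$ are exactly the oriented null geodesics of $M$ which end on $b_U$, so $b_U\ne b_{U'}$. These two lines cannot cross, because $b_{U'}\subset\overline M$ avoids the interior of $P'_U$. Thus $b_{U'}$ is disjoint from $P'_U$, and likewise $b_U$ is disjoint from $P'_{U'}$. The connected set $P'_U$ avoids the boundary of $P'_{U'}$ and is not contained in $P'_{U'}$, so it does not meet it.
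\end{proof}

This completes the proofs of Theorems~\ref{th:A} and~\ref{th:D}.

\subsection{Extensions of class $C^k$. Uniformisation}\label{ss:proofB}

\begin{proof}[Proof of Theorem~\ref{th:B}]
\emph{Necessity.} Let $E'$ be an extension of class $C^k$. Its curvature is of class $C^{k-2}$, so a ray which is prolonged in $E'$ is $k$-regular. If $E'$ is L-complete, this applies to every ray.

If $E'$ is proper, some null geodesic of $E'$ leaves $M$. So a leaf $t=t_0$ of some basin is prolonged in $E'$ beyond $s=0$. By continuous dependence on the initial data, the same is true of the leaves with $t$ close to $t_0$. They are $k$-regular, and those with $t\ne0$ are non-closed.

\emph{Sufficiency.} Let $U$ be a basin containing a non-closed $k$-regular ray, and let $a_i$ be the numbers of Proposition~\ref{prop:interp}. Note that $|a_0|\le\max_T|\kappa|$. By Borel's lemma and a cut-off, there is a function $q_U$ satisfying \eqref{eq:match}, with $\int|q_U|\le\frac12$ and $|q_U|\le1+\max_T|\kappa|$. The open subset $M\cup W_U$ of $E$ is then a proper extension of class $C^k$. This proves (1).

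Under the hypothesis of (2) every basin is $k$-regular, and we can choose all the $q_U$ in this way. By Proposition~\ref{prop:glue}, $E$ is simply connected and complete, of class $C^k$ and of bounded curvature.

To make $\Gamma$ act, choose $q_U$ for one basin in each $\Gamma$-orbit, and transport the chart and the model to the other basins of the orbit. It remains to check that the stabiliser $\Gamma_U$ acts on $W_U$. By Proposition~\ref{prop:basin}(4), $\Gamma_U$ is a subgroup of the group of maps $(s,t)\mapsto(s/\alpha,\alpha t+\beta)$ with $\alpha>0$. It contains $\Gamma_U\cap\Gamma_0=\langle\gamma\rangle$ with finite index. Roots are unique in this affine group, so $\Gamma_U$ lies in the one-parameter subgroup through $\gamma$. This subgroup is $\psi^\tau$, which acts isometrically on $P_U$.
\end{proof}

Thus, under the hypothesis of (2), $T$ is the quotient of an open subset of a complete simply connected surface $E$ by a group of isometries of $E$. In the language of \cite{BM}, $T$ is uniformised by an open subset of $E$. In class $C^{1,1}$ this holds for every $T$.

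\begin{rema}
Nothing new happens below $C^{1,1}$. If $T$ is incomplete, $M$ is extendible by Theorem~\ref{th:A}. If $T$ is complete, the spacetime $M$ has no proper extension even as a continuous spacetime, by a theorem of Minguzzi and Suhr \cite{MS}.
\end{rema}

\section{Extendible tori: invariants, analytic case, examples}

\subsection{Two invariants of a closed null geodesic}

Consider a collar \eqref{eq:collar} and the Taylor series $\sum_{j\ge1}v_j(y)x^j$ of $V$. The coefficient $v_1=\mu$ is constant. Let $n\in\{2,\dots,\infty\}$ be the first index for which $v_n$ is not constant. Let $r\in\{1,\dots,\infty\}$ be the order of vanishing of $h(x)-x$ at $0$, in the coordinate $x$. Thus $r=1$ in the hyperbolic case.

\begin{theo}[order of regularity]\label{th:taylor}
Let $U$ be a basin attached to $c$, and suppose that $n$ and $r$ are not both infinite. For $2\le k<\infty$, the basin is $k$-regular if and only if
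$$n>r(k-2)+2,$$
with the convention $\infty\cdot0=0$. In particular, it is $\infty$-regular if and only if $n=\infty$.
\end{theo}

\begin{proof}
We work along a non-closed leaf $x=X(y)$ of $U$. By Lemma~\ref{lem:dist}, $J$ is comparable to $|h(X)-X|$ at integer values of $y$. Both $J$ and $|X|$ vary by bounded factors in one turn. So $J$ is comparable to $|X|^r$ if $r<\infty$, and is $O(|X|^m)$ for every $m$ if $r=\infty$. By \eqref{eq:kappai}, we must decide whether $\kappa_i/J^i$ converges for all $i\le k-2$.

Write $V=v(x)+\widetilde V$, where $v(x)=\int_0^1V(x,y)\,dy$. If $n<\infty$, then $\widetilde V=w(y)x^n+O(x^{n+1})$, where $w$ is nonzero with mean zero. Since $DJ=V_xJ$, we have $\kappa_0=-V_{xx}$ and $\kappa_{i+1}=D\kappa_i-iV_x\kappa_i$. By induction,
\begin{equation}\label{eq:expansion}
\kappa_i=-v^i\,v^{(i+2)}+b_i(y)\,x^{n-2}+O(x^{n-1}),
\end{equation}
where $b_0=-n(n-1)w$ and $b_{i+1}=b_i'+(n-2-i)\mu\,b_i$. An operator $\frac{d}{dy}+\text{const}$, with a real constant, maps the periodic functions of mean zero injectively to themselves. So each $b_i$ is nonzero with mean zero, and changes sign. If $n=\infty$, then $\kappa_i+v^iv^{(i+2)}$ vanishes to infinite order on $c$.

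\emph{Case $n\le r$.} Here $n$ is finite. The function $\kappa_0=-2v_2(y)+O(x)$ converges along the leaf if and only if $n>2$. If $\kappa_1/J$ converged, then $\kappa_1$ would be $O(|X|^n)$ along the leaf. The leaf meets each segment $y=\text{const}$ in a sequence of nonzero values of $x$ tending to $0$. So the coefficient of $x^{n-2}$ in $\kappa_1$ would vanish for all $y$. By \eqref{eq:expansion} this coefficient is not constant, a contradiction. Hence $U$ is $k$-regular only for $k=2$ and $n>2$, in agreement with the statement.

\emph{Case $n>r$.} Here $r$ is finite and $\widetilde V=O(x^{r+1})$. So $h$ agrees to order $r$ with the time-one map of $v(x)\partial_x$, and $v$ vanishes exactly to order $r$. Along the leaf,
$$\frac{d}{dy}\log\Big|\frac J{v(X)}\Big|=\widetilde V_x-\widetilde V\,\frac{v'}v=O(|X|^r)=O(J),$$
which is integrable. Hence $J/v(X)$ has a finite nonzero limit, and $\kappa_i/J^i$ converges if and only if $\kappa_i/v^i$ does. This is always the case if $n=\infty$. Otherwise \eqref{eq:expansion} gives
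$$\kappa_i/v^i=-v^{(i+2)}(X)+C_i\,X^{n-2-ri}\big(b_i(y)+o(1)\big),\qquad C_i\ne0 .$$
Since $b_i$ changes sign, this converges if and only if $n-2>ri$.
\end{proof}

For $k=2$, Theorem~\ref{th:B} takes a simple form, with no restriction on $n$ and $r$: \emph{$M$ has a proper extension of class $C^2$ if and only if some null geodesic spirals onto a closed one along which the curvature is constant.}

\subsection{Analytic tori}\label{ss:analytic}

\begin{proof}[Proof of Theorem~\ref{th:C}]
If $T$ has a Killing field, $M$ has an L-complete smooth extension \cite[Théorème~1.5]{BM}. If $T$ is moreover incomplete, this extension is proper by Corollary~\ref{cor:equiv}.

Conversely, suppose that $M$ has a proper smooth extension. By Theorem~\ref{th:B}, $T$ is incomplete and some basin is $\infty$-regular. Its collar coordinates are analytic. The return map is analytic and is not the identity, so $r<\infty$. By Theorem~\ref{th:taylor}, $n=\infty$. Hence $V$ does not depend on $y$, and $\partial_y$ is a Killing field on the strip around $\tilde c$. A local Killing field of a simply connected analytic pseudo-Riemannian manifold extends to the whole manifold \cite{Nomizu,Amores}. So $\partial_y$ extends to a Killing field $K$ of $M$. We must show that $K$ is invariant under $\Gamma$.

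Flat Lorentzian tori are complete \cite{Carriere}, so $T$ is not flat. By the Gauss--Bonnet formula, $\kappa$ is not constant. At a point where $d\kappa\ne0$, every Killing field takes its value in $\ker d\kappa$. A nontrivial one cannot vanish there, since its linearised flow would be a nontrivial group of boosts fixing the nonzero covector $d\kappa$. So the Killing fields of $M$ are the multiples of $K$, and each $\varphi\in\Gamma$ satisfies $\varphi_*K=\alpha K$ for some constant $\alpha$.

The field $K$ is invariant under $\gamma$, so it descends to the cylinder $M/\langle\gamma\rangle$. By the above it is tangent to all the lifts of $c$. These are circles which cut the cylinder into compact annuli. Hence $K$ is complete. Its flow $\Phi_K^\tau$ satisfies $\Phi_K^{-1}=\gamma$ on the strip, and therefore on $M$. As $\Gamma$ is abelian,
$$\Phi_K^{-\alpha}=\varphi\gamma\varphi^{-1}=\gamma=\Phi_K^{-1}.$$
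Restricting to $\tilde c$, we get $\alpha=1$. So $K$ descends to $T$.
\end{proof}

By \cite[Corollaire~3.26]{BM}, the universal cover of an analytic torus with a Killing field has only one analytic, simply connected, L-complete extension, namely $E^u_f$. This gives the consequence stated after Theorem~\ref{th:C}.

\subsection{Examples}

In the metrics $2\,dx\,dy+F(x,y)\,dy^2$ below, the leaves $y=\text{const}$ are closed and complete. All the rays therefore belong to the other null foliation.

\begin{exem}[every threshold occurs]\label{ex:sharp}
For an integer $m\ge1$, consider on $(\R/2\pi\Z)^2$ the analytic metric with
$$F=\sin x+\tfrac12\sin^{m+1}x\,\cos y .$$
Since $F$ has the sign of $\sin x$, the closed leaves of the second foliation are $x=0$ and $x=\pi$. Up to affine changes of $x$ and $y$, the coordinates are collar coordinates for them, and both have $r=1$ and $n=m+1$. Hence the universal cover has no proper extension of class $C^{m+1}$. For $m\ge2$ it has a complete extension of class $C^m$. The case $m=1$ shows that the regularity in Theorem~\ref{th:A} cannot be raised to $C^2$.
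\end{exem}

\begin{exem}[smooth complete extensions without a Killing field]\label{ex:noK}
Let $F$ be a smooth function on $(\R/2\pi\Z)^2$ which has the sign of $\sin x$ and equals $\sin x$ near $x=0$ and $x=\pi$. Then $r=1$ and $n=\infty$, so the universal cover has a smooth, proper, complete extension. We may choose $F$ so that $\kappa=F_{xx}/2$ has a strict local maximum. A nontrivial Killing field would have to vanish at this point, and $\kappa$ would then be constant on the null geodesics through it. So there is no such field, and Theorem~\ref{th:C} does not extend to smooth tori.
\end{exem}

\begin{exem}[the case $n=r=\infty$]
On $\R/\pi\Z\times\R/\Z$ take $F=-2v(x)w(y)$, with $v(x)=-\exp(-1/\sin^2x)$ and $w(y)=2+\cos2\pi y$. The second foliation has the single closed leaf $x=0$, along which $F$ vanishes to infinite order. On any other leaf $J$ is proportional to $v(X)$, so $L\kappa$ is proportional to $(v''/v)\,w'+v'''w^2$. This is unbounded at both ends, and the universal cover has no proper extension of class $C^3$. If $w$ is replaced by a nonzero constant, the Taylor series along the closed leaf is unchanged, but there is a Killing field and a smooth complete extension. So when $n=r=\infty$, no condition on the Taylor series can replace the criterion of Theorem~\ref{th:B}.
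\end{exem}

\end{document}
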